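\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\Ent}{Ent}

\title{\bf The Van der Waerden Problem for Hafnians:\\
Triangles, Parity and New Bounds from Both Sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_n$ be the minimum of the hafnian on the convex hull of the perfect
matchings of $K_{2n}$, and let $\mu=\lim\mu_n^{1/n}$. The direct analogue of the
Van der Waerden conjecture asserts that the uniform weights attain this minimum.
It was known to fail for large $n$. We decide it in every order: it holds if and
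only if $n\le2$.

Friedland asked for the value of $\mu$. We prove that
$$
0.2231\ldots=e^{-3/2}\ \le\ \mu\ \le\ 72^{-1/4}=0.3432\ldots .
$$
The earlier bounds known to us are $0.1353\ldots$ and $0.3611\ldots$.
We do not determine $\mu$.

The upper bound comes from a chain of triangles on $8m+2$ vertices whose hafnian
is exactly $(1+\frac m6)\,72^{-m}$. The lower bound follows from an entropy
inequality with one term for each vertex, which is an equality on an infinite
family of weighted non-bipartite graphs.
\end{abstract}

\section{The permanent, the hafnian and the perfect matching polytope}

Graphs in this paper may have parallel edges but have no loops. Let $G$ be a
graph on $2n$ vertices with nonnegative edge weights $a=(a_e)$. The hafnian is
$$
\haf(a)=\sum_{M}\prod_{e\in M}a_e,
$$
where $M$ runs over the perfect matchings of $G$. For $G=K_{n,n}$ it is the
permanent of an $n\times n$ matrix.

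Let $P(G)$ be the convex hull of the indicator vectors ${\bf 1}_M$ of the perfect
matchings. Then $P(K_{n,n})$ is the set of doubly stochastic matrices. Its
non-bipartite counterpart is $\Psi_{2n}=P(K_{2n})$. Put
$$
\mu_n=\min_{x\in\Psi_{2n}}\haf(x),\qquad c_n=\frac{(2n-1)!!}{(2n-1)^n}.
$$
The number $c_n$ is the hafnian of the uniform weights $\frac1{2n-1}$, and
$c_n^{1/n}\to e^{-1}$. Disjoint unions show that $\mu_{m+n}\le\mu_m\mu_n$, so the
limit $\mu=\lim\mu_n^{1/n}$ exists.

Three groups of earlier results form the background.

\begin{enumerate}
\item {\bf The bipartite case}\\
Falikman \cite{fal} and Egorychev \cite{ego} proved the Van der Waerden
conjecture: the minimum of the permanent on $P(K_{n,n})$ is $n!/n^n$, the value
at the uniform weights. Schrijver \cite{schr} found the optimal exponential
bound for $r$-regular bipartite graphs. Gurvits \cite{gur} put it in the form
\begin{equation}\label{bip}
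\haf(a)\ge\prod_e\Big(\frac{a_e}{x_e}\Big)^{x_e}(1-x_e)^{1-x_e},
\qquad G\mbox{ bipartite},\ x\in P(G).
\end{equation}

\item {\bf Friedland's Problem}\\
Friedland \cite{fried} posed the problem of finding $\mu_n$ and its exponential
rate, and discussed the natural conjecture $\mu_n=c_n$. He recorded an
observation of Norin which refutes it for large $n$. Cygan, Pilipczuk and
\v{S}krekovski \cite{cps} had constructed $3$-edge-colourable cubic graphs with
few perfect matchings, and the weights $\frac13$ on these graphs give
\begin{equation}\label{oldup}
\mu\le\frac13\Big(\frac{1+\sqrt5}2\Big)^{1/6}=0.3611\ldots<e^{-1}.
\end{equation}

\item {\bf Lower bounds for general graphs}\\
Bridgeless cubic graphs have exponentially many perfect matchings \cite{ekkkn}.
For arbitrary weights, the recent preprint \cite{oai} proves an entropy
inequality which extends (\ref{bip}) to all graphs once the exponent $1-x_e$ is
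multiplied by $2-\frac2n$. It gives
\begin{equation}\label{oldlow}
\mu\ge e^{-2}=0.1353\ldots .
\end{equation}
\end{enumerate}

\subsection{What is proved (and what is not)}

We show that the conjecture $\mu_n=c_n$ fails on six vertices and in every
larger order, and we improve both (\ref{oldup}) and (\ref{oldlow}). This falls
short of a solution of Friedland's Problem, since the value of $\mu$ remains
open.

The inequalities quoted above serve only for comparison. Our lower bound does
use the method of \cite{oai}, which compares the Hessian of the entropy with the
dimension of a face of $P(G)$. We add a dimension estimate that depends on the
degrees, and a function of one vertex that matches this estimate exactly.

\section{Weights, entropy and the main results}

\begin{definition}
\begin{enumerate}
\item For a nonnegative vector $p$ let $\Ent(p)=-\sum_ip_i\log p_i$, with
$0\log0=0$.
\item For $x\in P(G)$ let $H(x)$ be the largest entropy of a probability
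distribution on the perfect matchings with ${\bf E}\,{\bf 1}_M=x$.
\item For $x\in P(G)$ and a vertex $v$, let $x_v=(x_e:e\ni v)$. This is a
probability vector.
\item Let $\beta(t)=-(1-t)\log(1-t)$ for $0\le t\le1$. For a probability vector
$p$ define
\begin{equation}\label{T}
T(p)=2\sum_i\beta(p_i)-\sum_{i<j}\big(\beta(p_i)+\beta(p_j)-\beta(p_i+p_j)\big).
\end{equation}
The function $T$ is continuous, and zero coordinates do not affect it.
\end{enumerate}
\end{definition}

\begin{theorem}\label{all}
The equality $\mu_n=c_n$ holds if and only if $n\le2$.
\end{theorem}

\begin{theorem}\label{up}
For every $m\ge1$ there is a point $x\in\Psi_{8m+2}$ with
$\haf(x)=(1+\frac m6)\,72^{-m}$. Consequently $\mu\le72^{-1/4}$.
\end{theorem}

\begin{theorem}\label{low}
For every graph $G$, every $x\in P(G)$ and every vertex $w$,
\begin{equation}\label{ent}
H(x)\ge\Ent(x)-\frac12\sum_vT(x_v)+T(x_w).
\end{equation}
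\end{theorem}

We show in Fact \ref{series} that $0\le T\le\frac32$. This leads to the next
analogue of (\ref{bip}), in which the factors with $x_e=0$ are read as $1$.

\begin{corollary}\label{cor}
Let $G$ have $2n$ vertices, let $x\in P(G)$ and let $\tau=\max_vT(x_v)$. Then,
for all nonnegative weights $a$,
\begin{equation}\label{weighted}
\haf(a)\ge e^{-(n-1)\tau}\prod_e\Big(\frac{a_e}{x_e}\Big)^{x_e}.
\end{equation}
In particular $\mu_n\ge e^{-\frac32(n-1)}$.
\end{corollary}

\begin{proof}
Let $\pi$ be a distribution attaining $H(x)$. By the weighted AM/GM inequality,
$$
\haf(a)\ge\prod_{M:\,\pi(M)>0}
\Big(\frac{\prod_{e\in M}a_e}{\pi(M)}\Big)^{\pi(M)}
=e^{H(x)}\prod_ea_e^{x_e}.
$$
Apply (\ref{ent}) at a vertex $w$ with $T(x_w)=\tau$. For the last statement
take $a=x$.
\end{proof}

\subsection{Three illustrations}

\begin{example}\label{ex}
\begin{enumerate}
\item Split $K_6$ into two triangles. Give the triangle edges weight $\frac13$
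and the nine other edges weight $\frac19$. This is the average of the nine
perfect matchings with exactly one edge between the triangles. Its hafnian is
$$
9\cdot\frac19\cdot\frac1{3^2}+\frac6{9^3}=\frac{29}{243}<\frac3{25}=c_3.
$$

\item Start with two vertices joined by three edges of weights $p_1,p_2,p_3$,
whose sum is one. Repeatedly replace a vertex by a triangle, attaching one old
edge to each corner. Give each side the weight of the old edge at the opposite
corner. The three old edges have total weight one, so a random perfect matching
with these marginals uses exactly one of them, and this edge determines the
matching inside the triangle. Thus $H(x)=\Ent(p)$ at every stage. On $2n$
vertices $\Ent(x)=n\Ent(p)$, and $T(x_v)=\Ent(p)$ for all $v$ by Fact
\ref{series}. So (\ref{ent}) is an equality for all these weighted graphs.

\item An $r$-graph is an $r$-regular graph in which at least $r$ edges leave
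every set of odd size. By Theorem \ref{edm} below, the constant vector $\frac1r$
then lies in $P(G)$. For $r\ge3$ the inequality (\ref{weighted}) shows that an
$r$-graph on $2n$ vertices has at least
$$
r\left(r\Big(\frac{r-2}r\Big)^{(r-1)(r-2)/2}
\Big(\frac r{r-1}\Big)^{(r-1)(r-3)}\right)^{n-1}
$$
perfect matchings. For $r=4$ this number is $4\,(32/27)^{n-1}$.
\end{enumerate}
\end{example}

\subsection{The Main Idea}

Replace a vertex by a triangle with sides of weight $\frac13$, sharing its old
edges equally among the corners. The matchings which leave the triangle by one
edge contribute one third of the old hafnian. Since $\frac13<e^{-1}$, triangles
can beat the uniform weights. However, the matchings which leave by three edges
give back much of the gain.

For Theorem \ref{all} we estimate this extra contribution. For Theorem \ref{up}
we arrange the triangles along a chain so that, for reasons of parity, a perfect
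matching can leave {\it at most one} of them by three edges.

For Theorem \ref{low} we minimize the difference of the two sides of (\ref{ent})
over $P(G)$. Moving from $x$ towards a random perfect matching, we show that the
average second derivative is never positive. The minimum is therefore attained
at a perfect matching, where both sides are zero.

\section{Triangles}

\subsection{Nested triangles}

\begin{definition}
Let $x\in\Psi_{2n}$ and let $v$ be a vertex.
\begin{enumerate}
\item The weights $x^v$ on $K_{2n+2}$ are obtained by replacing $v$ with three
vertices $v_1,v_2,v_3$. The edges $v_iv_j$ get weight $\frac13$, and the edges
$uv_i$ get weight $\frac13x_{uv}$. The other weights are unchanged.
\item For odd $k\ge1$, let $h_k(x,v)$ be the hafnian of the weighted graph in
which $v$ is replaced by $k$ pairwise non-adjacent copies, each with the full
weights $x_{uv}$. Thus $h_1(x,v)=\haf(x)$. We set $h_{-1}=0$.
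\end{enumerate}
\end{definition}

\begin{fact}\label{rec}
The point $x^v$ belongs to $\Psi_{2n+2}$. With $h_k=h_k(x,v)$,
\begin{equation}\label{recur}
h_k(x^v,v_1)=3^{-k}\Big(k(k-1)h_{k-2}+\frac{2k+1}3\,h_k+\frac19\,h_{k+2}\Big).
\end{equation}
\end{fact}

\begin{proof}
Take a random perfect matching with mean $x$. Match the partner of $v$ to a
uniformly chosen $v_i$, and match the other two corners together. The resulting
matching has mean $x^v$.

To prove (\ref{recur}), sort the perfect matchings by the partners of $v_2$ and
$v_3$.
\begin{enumerate}
\item They are matched together. The contribution is $\frac13\,3^{-k}h_k$.
\item Exactly one is matched to a copy of $v_1$. The contribution is
$\frac{2k}3\,3^{-k}h_k$.
\item Both are matched to copies of $v_1$. The contribution is
$\frac{k(k-1)}9\,3^{2-k}h_{k-2}$.
\item Both are matched to old vertices. The contribution is $3^{-k-2}h_{k+2}$.
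\end{enumerate}
The sum of the four terms is (\ref{recur}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
The case $n=1$ is trivial. A point of $\Psi_4$ gives weights $p_1,p_2,p_3$ to the
three perfect matchings of $K_4$, and its hafnian is
$p_1^2+p_2^2+p_3^2\ge\frac13=c_2$.

Let $x^{(1)}$ be a single edge with one end marked. To pass from $x^{(n)}$ to
$x^{(n+1)}$, replace the marked vertex $v$ by a triangle and mark $v_1$. Let
$\rho_k=h_k/h_1$ at the marked vertex, and let $\rho_k'$ be the same ratio one
step later. We claim that at every step
\begin{equation}\label{rho}
\rho_3\le\frac56,\qquad\rho_k\le1\quad\mbox{for all odd }k.
\end{equation}
This holds for $x^{(1)}$, where $\rho_k=0$ for $k\ge3$. If it holds at some step,
then (\ref{recur}) gives
$$
\rho_3'=\frac{6+\frac73\rho_3+\frac19\rho_5}{9+\rho_3}\le\frac56,
$$
because $6+\frac32\rho_3+\frac19\rho_5\le6+\frac54+\frac19<\frac{15}2$. For
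$k\ge5$ it gives
$$
\rho_k'\le3^{1-k}\Big(k(k-1)+\frac{2k+1}3+\frac19\Big)\le3^{1-k}k^2<1.
$$
This proves (\ref{rho}). The case $k=1$ of (\ref{recur}) now yields
$$
\frac{\haf(x^{(n+1)})}{\haf(x^{(n)})}=\frac13+\frac{\rho_3}{27}\le\frac{59}{162}.
$$
On the other hand, the ratio
$$
\frac{c_{n+1}}{c_n}=\Big(\frac{2n-1}{2n+1}\Big)^n
=\exp\Big(-\sum_{j\ge0}\frac1{(2j+1)(2n)^{2j}}\Big)
$$
increases with $n$. For $n\ge3$ it is at least $\frac{125}{343}$, which exceeds
$\frac{59}{162}$ since $20250>20237$.

Finally, $x^{(3)}$ is the point in the first part of Example \ref{ex}, so
$\haf(x^{(3)})<c_3$. By induction, $\haf(x^{(n)})<c_n$ for all $n\ge3$.
\end{proof}

\subsection{A chain of triangles}

\begin{proof}[Proof of Theorem \ref{up}]
\begin{enumerate}
\item {\bf The weights.}
Arrange $8m+2$ vertices from left to right in layers
$$
B_0,\ D_1,\ B_1,\ D_2,\ \dots,\ D_m,\ B_m.
$$
Each $B_i$ has two vertices. Each $D_i$ consists of two disjoint triangles with
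sides of weight $\frac13$. Any two vertices in consecutive layers are joined
with weight $\frac1{12}$. The two vertices of $B_0$ are joined with weight
$\frac12$, and so are the two vertices of $B_m$. All other weights are zero. Call
these weights $x$.

\item {\bf The point $x$ lies in $\Psi_{8m+2}$.}
Toss a fair coin. On heads use the edge inside $B_m$. For each $1\le i\le m$,
match the two vertices of $B_{i-1}$ to different triangles of $D_i$, choosing
uniformly among the $18$ ways to do so. Then match the remaining two corners of
each triangle. On tails use the mirror image of this rule.

An edge between consecutive layers is used with probability
$\frac12\cdot\frac16$, a side of a triangle with probability $\frac13$, and each
end edge with probability $\frac12$. So the mean of this random matching is $x$.

\item {\bf The perfect matchings.}
Consider a perfect matching of positive weight. Every layer has even size, so an
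even number of its edges join any two consecutive layers. Hence the two vertices
of an inner layer $B_i$ are both matched to the left or both matched to the
right. We say that $B_i$ points in that direction. An end layer either sends
both vertices inwards or uses its own edge. In the second case we say that it
points outwards.

A triangle has no perfect matching, so at least one of $B_{i-1},B_i$ points at
$D_i$. Thus a layer pointing left is never followed by a layer pointing right.
It follows that, for some $0\le j\le m+1$, the layers $B_i$ with $i<j$ point
right and the others point left.

\item {\bf The hafnian.}
Suppose that exactly one layer points at $D_i$. The total weight of the ways to
match this layer together with $D_i$ is
$$
18\cdot\frac1{12^2}\cdot\frac1{3^2}=\frac1{72}.
$$
Suppose that two layers point at $D_i$. Then one triangle receives three of
their four vertices, and the other triangle receives one. We choose the latter
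triangle, the vertex sent to it, the corner which receives that vertex, and a
bijection for the other three vertices. The total weight is
$$
2\cdot4\cdot3\cdot3!\cdot\frac1{12^4}\cdot\frac13=\frac16\cdot\frac1{72}.
$$
For $j=0$ and for $j=m+1$, one end edge is used and every $D_i$ is of the first
kind. For $1\le j\le m$, no end edge is used and only $D_j$ is of the second
kind. Therefore
$$
\haf(x)=2\cdot\frac12\cdot72^{-m}+\frac m6\cdot72^{-m}.
$$
\end{enumerate}
Here $n=4m+1$. Taking $n$-th roots and letting $m\to\infty$, we get
$\mu\le72^{-1/4}$.
\end{proof}

\section{Probability vectors}

\begin{fact}\label{series}
For every probability vector $p$ we have $0\le T(p)\le\frac32$. If $p$ has at
most three nonzero coordinates then $T(p)=\Ent(p)$.
\end{fact}

\begin{proof}
Let $Y_m$ be the number of distinct values among $m$ independent samples from
$p$. Then
$$
\Pr(Y_m\ge2)=1-\sum_ip_i^m,\qquad
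\Pr(Y_m=2)=\sum_{i<j}\big((p_i+p_j)^m-p_i^m-p_j^m\big).
$$
Since $\sum_{m\ge2}\frac{t^m}{m(m-1)}=t-\beta(t)$ on $[0,1]$, we obtain
$$
T(p)=\sum_{m\ge2}\frac{2\Pr(Y_m\ge2)-\Pr(Y_m=2)}{m(m-1)}.
$$
The numerator lies in $[0,1]$ for $m=2$ and in $[0,2]$ for $m\ge3$. Hence
$0\le T(p)\le\frac12+1$. With three coordinates, (\ref{T}) reduces to
$\sum_{i<j}\beta(p_i+p_j)=\Ent(p)$.
\end{proof}

\begin{lemma}\label{second}
Let $p$ have exactly $k$ nonzero coordinates, and let $\xi$ be the random
standard basis vector with mean $p$. Then
$$
{\bf E}\,\frac{d^2}{dt^2}\,T\big(p+t(\xi-p)\big)\Big|_{t=0}=1-\min(k,3).
$$
\end{lemma}

\begin{proof}
Delete the zero coordinates. For a nonempty set $S$ of indices, write $p_S$ and
$\xi_S$ for the sums over $S$. If $p_S=1$ then the term $\beta(p_S)$ is constant
along the line. If $p_S<1$ then its expected second derivative is
$$
\beta''(p_S)\,{\rm Var}(\xi_S)=-\frac{p_S(1-p_S)}{1-p_S}=-p_S.
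$$
For $k=1$ all terms are constant. For $k\ge2$ the first part of (\ref{T})
contributes $-2$. If $k\ge3$, each bracket in the second sum contributes
$-p_i-p_j+(p_i+p_j)=0$. If $k=2$, the only bracket contributes $-1$, and the
total is $-2+1=-1$.
\end{proof}

\section{Faces of the perfect matching polytope}

\subsection{Basics}

\begin{theorem}[Edmonds \cite{edm}]\label{edm}
Let $x(\delta(S))$ be the total weight of the edges with exactly one end in $S$.
A vector $x\ge0$ lies in $P(G)$ if and only if $x(\delta(\{v\}))=1$ for every
vertex $v$ and $x(\delta(S))\ge1$ for every set $S$ of odd size.
\end{theorem}

For $x\in P(G)$ let $L(x)$ be the linear space of the vectors $y$ such that
$x\pm\epsilon y\in P(G)$ for small $\epsilon>0$. Its dimension $d(x)$ is the
dimension of the smallest face containing $x$. Deleting the edges with $x_e=0$
does not change $d(x)$. Neither does deleting an edge with $x_e=1$ together with
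its ends.

\begin{fact}\label{one}
Suppose that every edge of $G$ lies in a perfect matching. Then $G$ cannot have
exactly one vertex of degree at least $3$.
\end{fact}

\begin{proof}
Suppose that $v$ is the only such vertex. If a perfect matching joins $v$ to a
component $K$ of $G-v$, then $K$ is odd and all other components are even. So all
edges at $v$ go to the same component $K$. The degrees in $G$ of the vertices of
$K$ sum to at most $2|K|$, and the edges inside $K$ account for at least
$2(|K|-1)$ of this sum. Thus $v$ has degree at most $2$, a contradiction.
\end{proof}

\begin{lemma}\label{dim}
Let $G=(V,E)$ have $s$ vertices of degree at least $3$, and let $x\in P(G)$ be
positive on every edge. Then
\begin{equation}\label{codim}
\kappa:=|E|-d(x)-|V|+1\le\max\Big(0,\frac s2-1\Big).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|V|$. Call an odd set $S$ tight if $3\le|S|\le|V|-3$ and
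$x(\delta(S))=1$.
\begin{enumerate}
\item {\bf There is no tight set.}
By Theorem \ref{edm}, $L(x)$ is the kernel of the vertex-edge incidence matrix.
Its rank is at most $|V|$, and at most $|V|-1$ when $G$ is bipartite. So
$\kappa\le1$, and $\kappa\le0$ in the bipartite case. It remains to show that
$s\ge4$ when $G$ is not bipartite.

If $|V|=4$ then $G$ contains a triangle. Each side extends to a perfect matching,
so $G$ contains $K_4$ and $s=4$. Let $|V|\ge6$, and suppose that some vertex $v$
has at most two neighbours. Choose a set $S$ of size three containing $v$ and its
neighbours. The edges inside $S$ have total weight at least one, so
$x(\delta(S))\le3-2=1$ and $S$ is tight. This is excluded, and therefore $s=|V|$.

\item {\bf There is a tight set $S$.}
Put $C=\delta(S)$. Form $G_1$ by contracting $S$ to a vertex, and $G_2$ by
contracting $V\setminus S$, deleting the loops in both cases. Each graph has
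fewer vertices than $G$. Let $x^1,x^2$ be the restrictions of $x$ to their edges.
Every matching in a convex decomposition of $x$ has exactly one edge in $C$.
Hence $x^i\in P(G_i)$.

Conversely, two points of $P(G_1)$ and $P(G_2)$ which agree on $C$ combine to a
point of $P(G)$. Indeed, first sample the edge in $C$ from their common marginal,
and then sample the two matchings conditioned on this edge. Consequently, vectors
of $L(x^1)$ and $L(x^2)$ which agree on $C$ combine to a vector of $L(x)$.
Agreement imposes at most $|C|-1$ linear conditions, since both vectors sum to
zero on $C$. So
$$
d(x)\ge d(x^1)+d(x^2)-|C|+1.
$$
Also $|E|=|E_1|+|E_2|-|C|$ and $|V|=|V_1|+|V_2|-2$. Together these give
$\kappa\le\kappa_1+\kappa_2$.

If $|C|\le2$ then $s=s_1+s_2$, and (\ref{codim}) follows by induction. If
$|C|\ge3$ then $s=s_1+s_2-2$, and $s_1,s_2\ge2$ by Fact \ref{one}. In this case
$$
\kappa\le\Big(\frac{s_1}2-1\Big)+\Big(\frac{s_2}2-1\Big)=\frac s2-1.
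$$
\end{enumerate}
\end{proof}

We need two standard properties of the maximum entropy.

\begin{fact}\label{expfam}
\begin{enumerate}
\item The function $H$ is lower semicontinuous on $P(G)$.
\item It is smooth on the relative interior of every face. Let $\pi$ attain
$H(x)$, and let $\Sigma$ be the covariance of ${\bf 1}_M$ under $\pi$, viewed as
an operator on $L(x)$. Then $\Sigma$ is invertible, and the Hessian of $H$ along
$L(x)$ is $-\Sigma^{-1}$.
\end{enumerate}
\end{fact}

\begin{proof}
The function $H$ is concave, and a finite concave function on a polytope is lower
semicontinuous \cite[Theorem 10.2]{rock}.

For the second part let $\Lambda(\lambda)=\log\sum_Me^{\langle\lambda,{\bf 1}_M\rangle}$
for $\lambda\in L(x)$. Here $M$ runs over the vertices of the smallest face
containing $x$. This defines a minimal exponential family. Its mean map is a
bijection from $L(x)$ onto the relative interior of the face. Its member with
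mean $y$ is the distribution of maximum entropy with that mean, and
$H(y)=\Lambda(\lambda)-\langle\lambda,y\rangle$; see \cite[Chapter 3]{wj}. The
derivative of the mean map is the covariance, which is positive definite on
$L(x)$. So $\lambda$ depends smoothly on $y$. The gradient of $H$ is $-\lambda$,
and its Hessian at $x$ is $-\Sigma^{-1}$.
\end{proof}

\subsection{The entropy inequality}

\begin{proof}[Proof of Theorem \ref{low}]
Fix $\epsilon>0$ and consider
$$
\Phi(x)=H(x)-\Ent(x)+\frac12\sum_vT(x_v)-T(x_w)+\epsilon\sum_ex_e(1-x_e).
$$
By Fact \ref{expfam}, $\Phi$ attains its minimum on $P(G)$ at some point $x$.
Suppose that $x$ is not the indicator vector of a perfect matching. Let $M$ have
the distribution attaining $H(x)$, and put
$$
{\cal D}f={\bf E}\,\frac{d^2}{dt^2}\,f\big(x+t({\bf 1}_M-x)\big)\Big|_{t=0}.
$$
The directions ${\bf 1}_M-x$ belong to $L(x)$, so $t$ may take small values of
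either sign. Minimality gives ${\cal D}\Phi\ge0$.

Let $G'=(V',E')$ be the nonempty graph formed by the edges with $0<x_e<1$ and
their ends. Every vertex of $G'$ has degree at least $2$. Let $s$ be the number
of vertices of degree at least $3$ in $G'$. Put $\sigma=1$ if $s>0$, and
$\sigma=0$ otherwise. We compute ${\cal D}$ term by term.
\begin{enumerate}
\item Fact \ref{expfam} gives ${\cal D}H=-{\rm tr}(\Sigma^{-1}\Sigma)=-d(x)$.
\item The indicator of $e$ has variance $x_e(1-x_e)$. Hence
$$
-{\cal D}\Ent=\sum_{e\in E'}(1-x_e)=|E'|-\frac{|V'|}2.
$$
\item The restriction of ${\bf 1}_M$ to the edges at $v$ is a random standard
basis vector with mean $x_v$. By Lemma \ref{second},
$$
{\cal D}\Big(\frac12\sum_vT(x_v)\Big)=-\frac{|V'|+s}2,
\qquad-{\cal D}\,T(x_w)\le1+\sigma.
$$
\item The last term of $\Phi$ contributes $-2\epsilon\sum_ex_e(1-x_e)<0$.
\end{enumerate}
Adding up, we get
$$
{\cal D}\Phi<\big(|E'|-d(x)-|V'|+1\big)-\Big(\frac s2-\sigma\Big).
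$$
Fact \ref{one} says that $s\ne1$, so $\frac s2-\sigma=\max(0,\frac s2-1)$.
Lemma \ref{dim}, applied to $G'$, now gives ${\cal D}\Phi<0$. This is a
contradiction.

Thus the minimum is attained at a perfect matching, where every term of $\Phi$
is zero. So $\Phi\ge0$ on $P(G)$. Letting $\epsilon\to0$ proves (\ref{ent}).
\end{proof}

\section{Comments}

\begin{enumerate}
\item Replacing vertices by triangles is also the operation behind the cubic
graphs of \cite{cps}. Our weights differ in that each old edge is shared by all
three corners. The larger improvement over (\ref{oldup}) comes from the chain:
there the matchings which leave a triangle by three edges change the hafnian only
by the factor $1+\frac m6$.

\item The contraction argument in Lemma \ref{dim} is classical. It underlies the
formula of Edmonds, Lov\'asz and Pulleyblank \cite{elp} for the dimension of
$P(G)$. Replacing $s$ by $|V|=2n$ in (\ref{codim}) gives $|E|-d(x)\le3n-2$, the
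estimate used in \cite{oai}.

\item The operator in Lemma \ref{second} is twice the generator of the
Wright--Fisher diffusion. In that language, $2T(p)$ is the expected time during
which at least two types survive, plus the expected time during which at least
three survive. The weights $\frac1{m(m-1)}$ in Fact \ref{series} are half the
mean holding times of Kingman's coalescent \cite{king}.

\item We have no reason to believe that either bound on $\mu$ is optimal. Theorem
\ref{low} gives $H(x)\ge\Ent(x)-\frac32(n-1)$. The second part of Example
\ref{ex} shows that $\frac32$ cannot be replaced here by a number below $\log3$.
So a proof that $\mu>\frac13$ would have to use random matchings whose marginals
differ from $x$.
\end{enumerate}

\end{document}
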